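\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}

\newcommand{\cn}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ulp}[1]{\underline{#1}_+}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
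\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sSet}{\mathit{sSet}}
\newcommand{\IICat}{\mathit{2Cat}}
\newcommand{\Perm}{\mathit{PermCat}}
\newcommand{\PIICat}{\mathit{Perm2Cat}}
\newcommand{\PGM}{\mathit{PermGrayMon}}
\newcommand{\Alg}{\cE\text{-}\mathit{Alg}}
\newcommand{\GaIICat}{\Ga\text{-}\IICat}
\newcommand{\GasSet}{\Ga\text{-}\sSet}
\newcommand{\Gasp}{\GasSet^{\mathrm{sp}}}
\newcommand{\Dsp}{\cD\text{-}\sSet^{\mathrm{sp}}}
\newcommand{\Ko}{\widetilde{K}}
\newcommand{\Sys}{\mathrm{Sys}}
\DeclareMathOperator{\diag}{diag}

\title{$K$-theory for 2-categories via lists of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gurski, Johnson, and Osorno that
permutative Gray-monoids, permutative 2-categories, and $\Ga$-2-categories
have the same stable homotopy theory. The Barratt--Eccles operad acts
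strictly on the nerve of a permutative Gray-monoid, and we invert the nerve
using a permutative 1-category whose objects are lists of simplices. We also
supply an axiom missing from the original $K$-theory construction for
Gray-monoids.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Segal's $K$-theory \cite{Seg74} turns a symmetric monoidal category into a
$\Ga$-space, and hence into a connective spectrum. Thomason \cite{Tho95}
showed that this gives an equivalence of stable homotopy categories, and
Mandell \cite{Man10} found a second proof which also applies before group
completion. Osorno \cite{Oso12} and Gurski--Osorno \cite{GO13} extended
$K$-theory to symmetric monoidal bicategories. Our purpose is to give a
simpler proof of the 2-dimensional version of Thomason's theorem, due to
Gurski, Johnson, and Osorno.

\begin{thm}[{\cite[Theorem 1.1]{GJO17}}]\label{thm:main}
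The $K$-theory functor and the inclusion are equivalences of homotopy theories
\[
(\GaIICat,\cS)\xleftarrow{\ K\ }(\PIICat,\cS)\longrightarrow(\PGM,\cS),
\]
and so is the $K$-theory functor $\Ko\cn(\PGM,\cS)\to(\GaIICat,\cS)$.
\end{thm}

The objects here are $\Ga$-2-categories, permutative 2-categories, and
permutative Gray-monoids. All maps are strict, and $\cS$ denotes the stable
equivalences.

The proof in \cite{GJO17} extends Mandell's inverse $K$-theory functor to
dimension two. Its counit is a symmetric monoidal pseudofunctor, which is
made strict using the strictification theorem for symmetric monoidal
bicategories. Its unit is a lax map of $\Ga$-objects, and this requires a
homotopy theory of lax maps and the calculation of two triangle identities.
The passage between lax and strict maps is treated more generally in
\cite{GJO17b}, and Arakawa \cite{Ara25} gives a concise version of Mandell's
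argument for relative 1-categories.

We invert the nerve instead. Let $\Alg$ be the category of simplicial sets
with an action of the Barratt--Eccles operad, and let $\cW$ denote the weak
homotopy equivalences.

\begin{thm}\label{thm:nerve}
Let $\cM$ be the category of permutative categories, of permutative
2-categories, or of permutative Gray-monoids. The nerve is an equivalence of
homotopy theories $(\cM,\cW)\to(\Alg,\cW)$. One functor $P$, with values in
permutative categories, is inverse to it in all three cases.
\end{thm}

The functor $P$ is an operadic version of the category of simplices. One
application of Quillen's Theorem A determines its homotopy type, and a single
last vertex map compares both composites with the identity. After that,
$K$-theory need only be identified on permutative 1-categories, where the
classical comparison of May and Thomason \cite{MT78} applies. We include its
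proof. We do not use coherence or strictification for symmetric monoidal
bicategories, homotopy colimit theorems, or lax maps of $\Ga$-objects. Nor do
we use the theorems of Thomason and Mandell, which we recover. From
\cite{GJO17} we take only definitions.

The closest precursor of $P$ is Thomason's category of contractible spaces
over an infinite loop space \cite{Tho95}, which he makes lax symmetric
monoidal by taking products with the spaces of an operad. We borrow this
idea, together with Mandell's use of lists and of morphisms that split their
entries. For permutative 1-categories Theorem~\ref{thm:nerve} is known by
other methods; see \cite{Man10}, Fiedorowicz--Stelzer--Vogt \cite{FSV13}, and
Lenz \cite{Len22}.

One point in the statement of Theorem~\ref{thm:main} needs care. Stable
equivalences of Gray-monoids are defined using $\Ko$, which is stated in
\cite[\S6.1]{GJO17} to take special values. With the axioms as printed there,
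this fails, because the objects lack a pentagon axiom
(Example~\ref{eg:pentagon}). We add that axiom, which is vacuous for
permutative 2-categories, and prove specialness. The result does not depend
on the choice of repair: by Theorem~\ref{thm:general}, every functor with the
properties stated for $\Ko$ defines the same class $\cS$ and is an
equivalence. We make no claim about the class defined by the uncorrected
formulas.

\subsection*{Outline}
Section~\ref{sec:prelim} states the background we assume. In
Section~\ref{sec:gray} we construct the operad action and replace lax
functors which preserve it by spans of strict ones. In Section~\ref{sec:P} we
define $P$ and prove Theorem~\ref{thm:nerve}. Section~\ref{sec:K} recalls the
two $K$-theory functors and checks that their values are special.
Section~\ref{sec:equiv} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

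This section fixes terminology and collects standard facts. None of them
involves a monoidal structure on a category or 2-category.

\subsection{Relative categories}
All of our classes of weak equivalences satisfy 2-out-of-3. Two relative
functors are \emph{homotopic} if a finite zigzag of natural weak equivalences
joins them. A relative functor with an inverse up to homotopy is a
\emph{homotopy equivalence}. Homotopy equivalences satisfy 2-out-of-3 and are
closed under homotopy. A natural weak equivalence induces a homotopy at each
level of Rezk's classification diagram \cite{Rez01}. Hence a homotopy
equivalence induces a weak equivalence of the associated complete Segal
spaces, that is, an \emph{equivalence of homotopy theories}.

\subsection{Nerves}
A lax functor $F$ has constraints $F_{g,f}\cn Fg\circ Ff\Rightarrow F(gf)$.
It is \emph{normal} if its unit constraints are identities; then $F_{g,f}$ is
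an identity whenever $f$ or $g$ is. The $n$-simplices of the \emph{nerve}
$N\cC$ of a 2-category are the normal lax functors $[n]\to\cC$, and $F$ is a
\emph{weak equivalence} if $NF$ is one. We regard categories as 2-categories
with only identity 2-cells.

\begin{enumerate}
\item[(N1)] The nerve preserves products, and is full and faithful on normal
lax functors \cite{BFB05}.
\item[(N2)] A pseudonatural transformation between normal pseudofunctors
induces a homotopy on nerves \cite{BFB05}.
\item[(N3)] A 2-functor which is bijective on objects and a weak equivalence
on each hom-category is a weak equivalence. This is clear for the
bisimplicial nerve, which is naturally weakly equivalent to $N$ \cite{BC03}.
\item[(N4)] If $\Delta/Y$ is the category of simplices of a simplicial set
$Y$, then the last vertex map $N(\Delta/Y)\to Y$ is a weak equivalence
\cite[\S18.9]{Hir03}.
\item[(N5)] A functor $\iota$ between categories is a weak equivalence if
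every comma category $\iota/v$ is weakly contractible
\cite[Theorem A]{Qui73}.
\end{enumerate}

\subsection{\texorpdfstring{$\Ga$}{Gamma}-objects}
Let $\ul n=\{1,\dots,n\}$, and let $\cF$ be the category of the pointed sets
$\ulp n$. A \emph{$\Ga$-object} in $\sSet$ or $\IICat$ is a functor $X$ on
$\cF$ with $X(\ulp0)=*$. Weak equivalences of diagrams are levelwise. We call
$X$ \emph{special} if the Segal maps $X(\ulp n)\to X(\ulp1)^n$ are weak
equivalences, and \emph{very special} if, in addition, the monoid
$\pi_0X(\ulp1)$ is a group. A map $X\to Y$ is a \emph{stable equivalence} if
$[Y,Z]\to[X,Z]$ is bijective for every very special $Z$, where brackets
denote maps in the localization at the weak equivalences. We write $\Gasp$
for the full subcategory of special objects.

\begin{prop}\label{prop:gamma}
The nerve $\GaIICat\to\GasSet$ preserves and reflects stable equivalences.
The nerve and the inclusion are homotopy equivalences
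\[
(\GaIICat,\cS)\longrightarrow(\GasSet,\cS)\longleftarrow(\Gasp,\cS).
\]
\end{prop}
\begin{proof}
By Ara--Maltsiniotis \cite{AM14} and Chiche \cite{Chi15}, the functor
$\mathrm{Ex}^2N\cn\IICat\to\sSet$ is a right Quillen equivalence for a model
structure whose weak equivalences it creates. All simplicial sets are
cofibrant, so the unit and counit are weak equivalences. Both adjoints
preserve the terminal object, and $N\to\mathrm{Ex}^2N$ is a weak equivalence.
Thus $N\cn(\GaIICat,\cW)\to(\GasSet,\cW)$ is a homotopy equivalence. Very
special objects correspond under it, and hence so do stable equivalences.
Finally, Bousfield and Friedlander \cite[\S5]{BF78} construct a natural
stable equivalence $X\to QX$ in $\GasSet$ with $QX$ very special. The functor
$Q$ is a homotopy inverse to the inclusion.
\end{proof}

\section{Nerves of permutative Gray-monoids}\label{sec:gray}

In this section we show that a permutative Gray-monoid is an algebra over the
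Barratt--Eccles operad, provided that the operad acts by pseudofunctors. We
then strictify maps of such algebras.

\subsection{Permutative Gray-monoids}
Recall that the Gray tensor product $\cA\otimes\cB$ is generated by cells of
the forms $f\otimes1$ and $1\otimes g$, together with invertible
\emph{interchangers}
\[
\Si_{f,g}\cn(f\otimes1)(1\otimes g)\Rightarrow(1\otimes g)(f\otimes1)
\]
for 1-cells $f$ and $g$. The interchangers are natural and respect identities
and composition in each variable. This tensor product is symmetric monoidal.
The 2-functor
\[
q\cn\textstyle\bigotimes_i\cA_i\to\prod_i\cA_i
\]
which sends interchangers to identities is bijective on objects, and is full
and faithful on each hom-category \cite{BG17}.

\begin{defn}[{\cite[\S3]{GJO17}}]\label{defn:pgm}
A \emph{permutative Gray-monoid} is a monoid $(\cC,\oplus,e)$ for $\otimes$
with an isomorphism $\beta_{x,y}\cn x\oplus y\to y\oplus x$, 2-natural on
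$\cC\otimes\cC$, satisfying the following equations of transformations:
\[
\beta_{y,x}\beta_{x,y}=\id,\qquad \beta_{e,x}=\id,\qquad
\beta_{x,y\oplus z}=(1\oplus\beta_{x,z})(\beta_{x,y}\oplus1).
\]
It is a \emph{permutative 2-category} if $\oplus$ sends every interchanger to
an identity. A \emph{strict functor} is a 2-functor preserving $\oplus$, $e$,
and $\beta$. With strict functors as morphisms, we have full inclusions
$\Perm\subset\PIICat\subset\PGM$.
\end{defn}

We write $\Si_{f,g}$ also for the image of an interchanger in $\cC$, and call
the 2-functors $x\oplus-\oplus y$ \emph{whiskering}. The last equation above,
evaluated at 1-cells in the variables $z$ and $y$, says that
\begin{equation}\label{eq:central}
\Si_{\beta,g}\text{ and }\Si_{f,\beta}\text{ are identities.}
\end{equation}

\subsection{The operad action}

\begin{notn}
For a finite set $I$, let $E_I$ be the category whose objects are the linear
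orders on $I$, with exactly one morphism from any object to any other. For a
function $J\to I$ with fibers $J_i$, lexicographic ordering gives a functor
\[
\kappa\cn E_I\times\textstyle\prod_iE_{J_i}\to E_J.
\]
These make $E$ an operad, and $\cE=NE$ is the Barratt--Eccles operad. An
$\cE$-algebra is thus a simplicial set $Y$ with maps
$\theta_I\cn\cE_I\times Y^I\to Y$ which are natural in bijections, compatible
with $\kappa$, and the identity when $|I|=1$.
\end{notn}

\begin{prop}\label{prop:action}
A permutative Gray-monoid $\cC$ carries normal pseudofunctors
$\theta_I\cn E_I\times\cC^I\to\cC$, natural in strict functors, which satisfy
the axioms for an action of $E$ strictly. They are 2-functors if $\cC$ is a
permutative 2-category, and in general they have the following properties.
\begin{enumerate}
\item[(a)] Fixing objects in all but one of the $\cC$-coordinates gives a
2-functor $E_I\times\cC\to\cC$. For each fixed order it is given by
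whiskering.
\item[(b)] For the order $1<2$, the value at $(f,g)$ is
$f\oplus g:=(1\oplus g)(f\oplus1)$. The constraint with source
$(1\oplus g)(f\oplus1)$ is the identity, and the one with source
$(f\oplus1)(1\oplus g)$ is $\Si_{f,g}$.
\end{enumerate}
Consequently the nerve lifts to a functor $N\cn\PGM\to\Alg$.
\end{prop}
\begin{proof}
Each order $\sigma$ on $I$ gives an iterated sum
$\bigoplus_\sigma\cn\cC^{\otimes I}\to\cC$. By \eqref{eq:central}, the
composites of whiskered $\beta$'s form an ordinary permutative category.
Mac~Lane's coherence theorem therefore gives canonical \emph{reorderings}
$\bigoplus_\sigma x_i\to\bigoplus_{\sigma'}x_i$, compatible with composition
and with $\kappa$. They are 2-natural on $\cC^{\otimes I}$, by
\eqref{eq:central} and 2-naturality of $\beta$. So we have 2-functors
$\mu_I\cn E_I\times\cC^{\otimes I}\to\cC$. They satisfy
\begin{equation}\label{eq:mu}
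\mu_I\circ\big(1\times\textstyle\bigotimes_i\mu_{J_i}\big)=\mu_J\circ\rho,
\qquad
\rho\cn E_I\times\bigotimes_i\big(E_{J_i}\times\cC^{\otimes J_i}\big)
\to E_J\times\cC^{\otimes J},
\end{equation}
where the first component of $\rho$ is induced by $q$ and $\kappa$, and the
second by the projections to the $\cC^{\otimes J_i}$. Indeed, the two sides
agree on arrows of $E_I$ and $E_{J_i}$ by coherence. They agree on cells
coming from the copies of $\cC$, and on their interchangers, by the monoid
axioms. Both send the remaining interchangers to identities, by
\eqref{eq:central}.

For any 2-categories $\cA_i$, define a section of $1\times q$,
\[
s_I\cn E_I\times\textstyle\prod_i\cA_i\to E_I\times\bigotimes_i\cA_i,
\]
by sending a 1-cell $(\sigma\to\sigma',(f_i))$ to $(\sigma\to\sigma',f)$,
where $f$ applies the $f_i$ one at a time in the order $\sigma$. Since $q$ is
full and faithful on hom-categories, this extends uniquely to a normal
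pseudofunctor with $(1\times q)s_I=\id$. For the same reason, \emph{two lifts
of a 2-functor along $1\times q$ are equal as soon as they agree on objects
and 1-cells}. It follows that $s_I$ is natural in bijections of $I$ and in
2-functors $\cA_i\to\cA_i'$, and that
\begin{equation}\label{eq:s}
\rho\circ s_I\circ\big(1\times\textstyle\prod_is_{J_i}\big)
=s_J\circ(\kappa\times1),
\end{equation}
since both sides lift $\kappa\times1$ and apply 1-cells in lexicographic
order.

Put $\theta_I=\mu_Is_I$. Naturality of $s_I$, \eqref{eq:mu}, and \eqref{eq:s}
give $\theta_I(1\times\prod_i\theta_{J_i})=\theta_J(\kappa\times1)$. The other
axioms, and properties (a) and (b), are immediate from the definition of
$s_I$. For a permutative 2-category, $\mu_I$ factors through $1\times q$, so
$\theta_I$ is a 2-functor.
\end{proof}

\subsection{From lax functors to spans}
The next construction is a variant, on hom-categories, of the lax limit of an
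arrow \cite{BKP89}.

\begin{prop}\label{prop:span}
Let $\cA$ be a permutative category and $\cC$ a permutative Gray-monoid. A
weak equivalence of $\cE$-algebras $N\cA\to N\cC$ determines a span of weak
equivalences
\[
\cA\xleftarrow{\ l\ }\cG\xrightarrow{\ r\ }\cC
\]
in $\PGM$, naturally with respect to strict functors in $\cA$ and $\cC$. If
$\cC$ lies in $\PIICat$ or in $\Perm$, then so does $\cG$.
\end{prop}
\begin{proof}
By (N1), the given map is the nerve of a unique normal lax functor $F$, and
$F\theta_I=\theta_I(1\times F^I)$. In particular, $F$ commutes with
whiskering and preserves $e$ and $\beta$. Let $u,v$ be composable 1-cells of
$E_I\times\cA^I$ such that, in each $\cA$-coordinate, at least one of the two
is an identity. Comparing constraints and using normality gives
\begin{equation}\label{eq:constraint}
F_{\theta v,\theta u}=\theta_{Fv,Fu}.
\end{equation}

Let $\cG$ have the objects of $\cA$, and let its hom-categories be the
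disjoint unions of slices
\[
\cG(a,b)=\coprod_{f\cn a\to b}\cC(Fa,Fb)/Ff.
\]
A 1-cell is thus a triple $(f,g,\alpha\cn g\Rightarrow Ff)$. We compose
2-cells as in $\cC$, and 1-cells by
\[
(f',g',\alpha')(f,g,\alpha)
=\big(f'f,\ g'g,\ F_{f',f}\cdot(\alpha'*\alpha)\big).
\]
The axioms for a normal lax functor make $\cG$ a 2-category. The projections
$l$ and $r$ to $f$ and $g$ are 2-functors, and $r$ is faithful on
hom-categories.

Define whiskering in $\cG$ componentwise, and take $(\beta,\beta,\id)$ as the
symmetry. For the interchanger of $(f,g,\alpha)$ and $(f',g',\alpha')$, take
$\Si_{g,g'}$. By \eqref{eq:constraint} and Proposition~\ref{prop:action}(b),
the condition that this be a 2-cell of $\cG$ reads
\[
\big((1\oplus\alpha')*(\alpha\oplus1)\big)\cdot\Si_{g,g'}
=\Si_{Ff,Ff'}\cdot\big((\alpha\oplus1)*(1\oplus\alpha')\big),
\]
which is naturality of $\Si$. Now consider the axioms of
Definition~\ref{defn:pgm}. The monoid axioms on objects and 1-cells hold
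componentwise. The other equations between 1-cells are the naturality of
$\beta$ in each variable and its three axioms. Their first two components
hold in $\cA$ and $\cC$. In their third components every constraint of $F$ is
an identity, by \eqref{eq:constraint} and Proposition~\ref{prop:action}(a),
and what remains follows from 2-naturality of $\beta$ in $\cC$. All equations
between 2-cells hold because they hold after applying $r$. So $\cG$ is a
permutative Gray-monoid, and $l$ and $r$ are strict. A 2-cell of $\cG$ is an
identity if its image under $r$ is, which proves the last assertion.
Naturality is clear from the construction.

Each slice has a terminal object, so $l$ is a weak equivalence by (N3). The
assignment $j(f)=(f,Ff,\id)$, with constraints $F_{f',f}$, is a normal lax
functor $\cA\to\cG$ such that $lj=\id$ and $rj=F$. Hence $j$, and then $r$,
is a weak equivalence.
\end{proof}

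\section{Permutative categories from Barratt--Eccles algebras}\label{sec:P}

In this section we define the inverse to the nerve and prove
Theorem~\ref{thm:nerve}. Fix an $\cE$-algebra $Y$.

\subsection{Definition of \texorpdfstring{$P$}{P}}

\begin{notn}
For a finite family $u=(u_i\cn\Delta^{n_i}\to Y)_{i\in I}$ of simplices, put
\[
D(u)=E_I\times\prod_i[n_i],\qquad
\bar u=\theta_I\circ\Big(1\times\prod_iu_i\Big)\cn ND(u)\to Y.
\]
If a family $v$ is the disjoint union of families $v_i$ for $i\in I$, then
operad composition gives a functor $\kappa\cn E_I\times\prod_iD(v_i)\to D(v)$.
Associativity of the action says that
\begin{equation}\label{eq:bar}
\bar v\circ N\kappa=\theta_I\circ\Big(1\times\prod_i\bar v_i\Big).
\end{equation}
\end{notn}

\begin{construction}
A \emph{morphism} $h\cn(u_i)_{i\in I}\to(v_j)_{j\in J}$ of families consists
of a function $J\to I$, with fibers $J_i$, and functors
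\[
h_i\cn[n_i]\to D(v|J_i)\qquad\text{such that}\qquad
\overline{v|J_i}\circ Nh_i=u_i.
\]
It induces a functor $h_*=\kappa\circ(1\times\prod_ih_i)\cn D(u)\to D(v)$, and
\eqref{eq:bar} gives
\begin{equation}\label{eq:over}
\bar v\circ Nh_*=\bar u.
\end{equation}
A morphism $k\cn v\to w$ restricts to morphisms $k|J_i$ from $v|J_i$ to the
corresponding subfamilies of $w$. We define $kh$ by composing the functions
on index sets and putting $(kh)_i=(k|J_i)_*\circ h_i$. This is a morphism by
\eqref{eq:over}. Associativity of $\kappa$ gives $(kh)_*=k_*h_*$, and
therefore composition is associative. The identity of $u$ has $h_i=\id$.

Let $PY$ be the category of families indexed by the sets $\ul m$ for $m\ge0$,
that is, of finite lists of simplices. It is permutative under concatenation.
The unit is the empty list, and the symmetry is given by the block
transposition of indices, with every $h_i$ an identity. This defines a
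functor $P\cn\Alg\to\Perm$.
\end{construction}

The lists of length one span a copy of $\Delta/Y$ in $PY$.

\begin{lem}\label{lem:A}
The inclusion $\iota\cn\Delta/Y\to PY$ is a weak equivalence.
\end{lem}
\begin{proof}
An object of $\iota/v$ is a simplex $u_1\cn\Delta^n\to Y$ with a functor
$h\cn[n]\to D(v)$ such that $u_1=\bar v\circ Nh$. So $u_1$ is determined by
$h$, and $\iota/v\cong\Delta/ND(v)$. Since $D(v)$ has a terminal object, this
category is weakly contractible by (N4). Now apply (N5).
\end{proof}

\subsection{The last vertex map}

\begin{prop}\label{prop:lambda}
There is a natural weak equivalence of $\cE$-algebras $\lambda\cn NPY\to Y$.
\end{prop}
\begin{proof}
For a list $u$, let $t(u)$ be the terminal object of $D(u)$ given by the order
of the list and the last vertices $n_i$. Given a simplex
$u^0\to\dots\to u^k$ of $NPY$, let $t^a$ be the image of $t(u^a)$ in $D(u^k)$.
Each $t(u^{a+1})$ is terminal, so $t^0\to\dots\to t^k$ is a $k$-simplex in the
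nerve of the preorder $D(u^k)$. Define
\[
\lambda(u^0\to\dots\to u^k)=\overline{u^k}\,(t^0\to\dots\to t^k).
\]
This is a simplicial map by \eqref{eq:over}. The composite
$\lambda\circ N\iota$ is the usual last vertex map, so $\lambda$ is a weak
equivalence by (N4) and Lemma~\ref{lem:A}.

To see that $\lambda$ preserves the action, take a $k$-simplex
$(\sigma^a)$ of $\cE_I$ and $k$-simplices $(u_i^a)$ of $NPY$ for $i\in I$,
with associated chains $(t_i^a)$. The action produces the simplex $(v^a)$ in
which $v^a$ is the concatenation of the lists $u_i^a$ in the order $\sigma^a$.
Its arrows are the disjoint unions of the given arrows. We have
$t(v^a)=\kappa(\sigma^a,(t(u_i^a))_i)$, and by associativity of $\kappa$ the
image of this object in $D(v^k)$ is $\kappa(\sigma^a,(t_i^a)_i)$. Now
\eqref{eq:bar} gives
$\lambda(v^\bullet)=\theta_I\big(\sigma^\bullet,(\lambda u_i^\bullet)_i\big)$.
\end{proof}

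\begin{proof}[Proof of Theorem~\ref{thm:nerve}]
By Proposition~\ref{prop:lambda}, $P$ preserves weak equivalences and $NP$ is
homotopic to the identity. For $\cC$ in $\cM$, apply
Proposition~\ref{prop:span} to $\lambda\cn NPN\cC\to N\cC$. This gives natural
weak equivalences $PN\cC\leftarrow\cG\to\cC$ in $\cM$. So $N$ and $P$ are
inverse homotopy equivalences.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory constructions}\label{sec:K}

In this section we recall the functors $K$ and $\Ko$ of \cite[\S6]{GJO17}. The
only 2-dimensional fact we need about them is that their values are special.

\subsection{Systems}
Fix a permutative Gray-monoid $\cC$. Using $\theta$ we can add normal
pseudofunctors $\cB\to\cC$, reorder their sums, and whisker pseudonatural
transformations between them. Applying a pseudofunctor to transformations
preserves a composite whenever its constraints at the components are
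identities. So, by Proposition~\ref{prop:action}(a), whiskering is functorial
and reorderings compose, just as they do for objects and 1-cells.

\begin{defn}
An \emph{$n$-system} on a 2-category $\cB$ consists of normal pseudofunctors
$x_s\cn\cB\to\cC$ for $s\subset\ul n$ and pseudonatural transformations
$c_{s,t}\cn x_{s\cup t}\to x_s\oplus x_t$ for disjoint $s,t$. We require that
$x_\emptyset$ be constant at $e$, that $c_{\emptyset,s}$ and $c_{s,\emptyset}$
be identities, and that
\begin{equation}\label{eq:system}
(1\oplus c_{t,u})\,c_{s,t\cup u}=(c_{s,t}\oplus1)\,c_{s\cup t,u},
\qquad \beta\,c_{s,t}=c_{t,s}.
\end{equation}
\end{defn}

Let $\Sys_n\cC$ be the 2-category whose $k$-cells are the $n$-systems on the
free $k$-cell. This is the 2-category written out in \cite[\S6.1]{GJO17}. Its
objects are collections $\{x_s,c_{s,t}\}$ of objects and 1-cells of $\cC$. A
1-cell consists of 1-cells $f_s\cn x_s\to x'_s$ and invertible 2-cells
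$\gamma_{s,t}\cn(f_s\oplus f_t)c_{s,t}\Rightarrow c'_{s,t}f_{s\cup t}$. For
these, with identity cells suppressed, \eqref{eq:system} reads
\begin{equation}\label{eq:onecell}
\gamma_{s,t\cup u}\cdot\gamma_{t,u}\cdot\Si_{f_s,c_{t,u}}
=\gamma_{s\cup t,u}\cdot\Si^{-1}_{c'_{s,t},f_u}\cdot\gamma_{s,t},
\qquad
\gamma_{s,t}\cdot\Si^{-1}_{f_t,f_s}=\gamma_{t,s}.
\end{equation}
A 2-cell is a collection of 2-cells $\alpha_s$ with respect to which the
$\gamma_{s,t}$ are natural, with $\alpha_\emptyset=\id$. The $f_s$ and
$\alpha_s$ compose as in $\cC$. The $\gamma_{s,t}$ compose by pasting with one
interchanger, as pseudonaturality prescribes. Thus an $n$-system on $\cB$ is
the same as a normal pseudofunctor $\cB\to\Sys_n\cC$. A map $\phi$ in $\cF$
acts on systems by $(\phi_*x)_s=x_{\phi^{-1}(s)}$, and likewise for $c$.

\begin{defn}
Let $\Ko\cC(\ulp n)$ be the full sub-2-category of $\Sys_n\cC$ on the objects
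which satisfy the \emph{pentagon axiom}: for pairwise disjoint $s,t,u,v$,
\begin{equation}\label{eq:pentagon}
\Si_{c_{s,t},\,c_{u,v}}*c_{s\cup t,\,u\cup v}\ \text{ is an identity 2-cell.}
\end{equation}
If $\cC$ is a permutative 2-category, let
$K\cC(\ulp n)\subset\Ko\cC(\ulp n)$ consist of all objects, the 1-cells whose
$\gamma_{s,t}$ are identities, and all 2-cells between these.
\end{defn}

These conditions are preserved by maps in $\cF$ and by strict functors. So we
have functors $\Ko\cn\PGM\to\GaIICat$ and $K\cn\PIICat\to\GaIICat$. They agree
on $\Perm$, and their values at $\ulp1$ are naturally isomorphic to $\cC$.
Axiom \eqref{eq:pentagon} is not in \cite{GJO17}. The following example, which
is not used later, shows that it cannot be omitted.

\begin{example}\label{eg:pentagon}
Let $\cC$ have one object and 1-cells $\mathbb Z/2$. Give each 1-cell the
automorphism group $\mathbb Z/2$, with no other 2-cells, and let all
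compositions be addition. This is a permutative Gray-monoid with $\beta=\id$
and with $\Si_{f,g}$ the product $fg$ in the ring $\mathbb Z/2$. Use the usual
coboundary and cup product for functions of tuples of disjoint subsets. An
object of $\Sys_4\cC$ is then a normalized symmetric 2-cocycle $c$. A 1-cell
$c\to c'$ satisfies
\[
\delta f=c+c',\qquad \delta\gamma=f\smile c+c'\smile f,
\]
the second equation being \eqref{eq:onecell}. Applying $\delta$ to it gives
$c\smile c=c'\smile c'$. Hence $c_{\{1\},\{2\}}\,c_{\{3\},\{4\}}$ is constant
on each component of $\Sys_4\cC$. It is $0$ for $c=0$ and $1$ for
$c_{s,t}=|s||t|$. Since $\cC^4$ is connected, the Segal map
$\Sys_4\cC\to\cC^4$ is not a weak equivalence.
\end{example}

\subsection{The Segal condition}
By a \emph{splitting} in a system we mean a composite of whiskered $c$'s.

\begin{lem}\label{lem:split}\leavevmode
\begin{enumerate}
\item In any system, an ordered partition $s=s_1\sqcup\dots\sqcup s_k$
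determines a unique splitting
$c_{s_1,\dots,s_k}\cn x_s\to x_{s_1}\oplus\dots\oplus x_{s_k}$. Following it
by a reordering gives the splitting for the reordered partition.
\item In an object of $\Ko\cC(\ulp n)$, if $s,t$ are disjoint and $g,g'$ are
splittings of $x_s,x_t$, then $\Si_{g,g'}*c_{s,t}$ is an identity.
\end{enumerate}
\end{lem}
\begin{proof}
Empty blocks may be dropped, by the unit conditions. By induction on $k$, a
splitting into $k\ge2$ blocks has the form
\[
w_i=(1\oplus c_{s_i,s_{i+1}}\oplus1)\,
c_{s_1,\dots,s_i\cup s_{i+1},\dots,s_k}
\]
for some $i$. Both $w_i$ and $w_{i+1}$ factor through the splitting in which
$s_i,s_{i+1},s_{i+2}$ are merged, and the remaining factors agree by
\eqref{eq:system}. So all the $w_i$ are equal. The second equation of
\eqref{eq:system}, applied to $w_i$, handles the transposition of $s_i$ and
$s_{i+1}$. This proves (1).

The 2-cell in (2) is pasted from cells $\Si*c_{s_1,\dots,s_k}$, where $\Si$
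interchanges single instances of $c$ in two summands $i<j$. Reorderings are
invertible and 2-natural, so by (1) we may assume that $j=i+1$. Now write
$c_{s_1,\dots,s_k}=w_i$ and apply \eqref{eq:pentagon}.
\end{proof}

With this lemma, the usual argument (compare \cite{Man10,Oso12}) goes through.

\begin{prop}\label{prop:special}
The values of $\Ko$ and $K$ are special. Hence both functors preserve weak
equivalences.
\end{prop}
\begin{proof}
Let $\{x_s,c_{s,t}\}$ be the tautological system on $\Ko\cC(\ulp n)$. The
Segal map is $p=(x_{\{i\}})_i$. On $\cC^n$ we have a system $\{z_s,b_{s,t}\}$,
where $z_s$ is the sum of the coordinates in $s$, in increasing order, and
$b_{s,t}$ is the reordering. It satisfies \eqref{eq:pentagon} by
\eqref{eq:central}. So it defines a normal pseudofunctor
$z\cn\cC^n\to\Ko\cC(\ulp n)$, and $pz=\id$.

Let $d_s\cn x_s\to z_sp$ be the splitting into singletons. By
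Lemma~\ref{lem:split}(1) we have an equation of pseudonatural transformations
\begin{equation}\label{eq:d}
(1\oplus d_t)(d_s\oplus1)\,c_{s,t}=b_{s,t}\,d_{s\cup t}.
\end{equation}
At each object, the $d_s$ form a 1-cell of $\Ko\cC(\ulp n)$ with all
$\gamma_{s,t}=\id$. Indeed, every cell in \eqref{eq:onecell} is then an
identity, by Lemma~\ref{lem:split}(2) and \eqref{eq:central}. At a 1-cell $f$,
equation \eqref{eq:d} says exactly that the pseudonaturality cells $(d_s)_f$
form a 2-cell $zp(f)\circ d\Rightarrow d\circ f$ of $\Ko\cC(\ulp n)$. Here the
interchangers in $(1\oplus d_t)_f$ and $(d_s\oplus1)_f$ are the ones used to
form these two composites. The pseudonaturality axioms hold for each $s$
separately, so $d\cn\id\to zp$ is a pseudonatural transformation. By (N2), $p$
is a weak equivalence.

If $\cC$ is a permutative 2-category, then $z$ and the components of $d$ lie
in $K\cC(\ulp n)$, and the same argument applies.
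\end{proof}

\section{Equivalences of homotopy theories}\label{sec:equiv}

In this section we compare $\cE$-algebras with special $\Ga$-spaces. We check
that the comparison takes the nerve of a permutative category to its
$K$-theory, and deduce the main theorem.

\subsection{The category of operators}
Let $\cD$ be the simplicial category with the objects of $\cF$, with mapping
spaces
\[
\cD(\ulp m,\ulp n)=\coprod_{\phi\in\cF(\ulp m,\ulp n)}\
\prod_{j\in\ul n}\cE_{\phi^{-1}(j)},
\]
and with composition induced by $\kappa$. The projection $\pi\cn\cD\to\cF$ is
a weak equivalence on mapping spaces. The maps $\phi$ with
$|\phi^{-1}(j)|=1$ for all $j\in\ul n$ form a subcategory $\Pi$ of both $\cF$
and $\cD$. A diagram of simplicial sets on $\Pi$ or $\cD$ is \emph{special} if
its Segal maps are weak equivalences for all $n\ge0$. For a simplicial set $Y$,
the powers $RY(\ulp n)=Y^n$ form a $\Pi$-diagram, and $R$ is right adjoint to
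evaluation at $\ulp1$. An action of $\cE$ on $Y$ makes $RY$ a $\cD$-diagram.

The following result and its proof are the simplicial form of an argument of
May and Thomason \cite{MT78}.

\begin{prop}\label{prop:MT}
The following functors are homotopy equivalences:
\[
(\Alg,\cW)\xrightarrow{\ R\ }(\Dsp,\cW)\xleftarrow{\ \pi^*\ }(\Gasp,\cW).
\]
\end{prop}
\begin{proof}
For a special $\cD$-diagram $X$, the two-sided bar construction gives weak
equivalences
\[
X\longleftarrow B(\cD,\cD,X)\longrightarrow B(\cF,\cD,X)=:X'
\longrightarrow X'/X'(\ulp0).
\]
The last map collapses a weakly contractible simplicial subset at each level,
and its target is a special $\Ga$-space. If $X=\pi^*Z$, the augmentation
$X'\to Z$ is a weak equivalence by 2-out-of-3, and it factors through the
quotient. So $X\mapsto X'/X'(\ulp0)$ is a homotopy inverse to $\pi^*$.

Let $T$ be the free $\cE$-algebra functor, and let $\widehat TZ$ be the free
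$\cD$-diagram on a $\Pi$-diagram $Z$. Every map in $\cF$ factors, uniquely up
to a unique permutation, as a map in $\Pi$ followed by a map induced by a
function $\ul m\to\ul n$. Therefore
\[
\widehat TZ(\ulp n)=\coprod_{m\ge0}
\Big(\coprod_{\phi\cn\ul m\to\ul n}\ \prod_{j\in\ul n}\cE_{\phi^{-1}(j)}\Big)
\times_{\mathfrak S_m}Z(\ulp m).
\]
The symmetric group $\mathfrak S_m$ acts freely on the first factor, so
$\widehat T$ preserves weak equivalences. The formula also shows that the
canonical map $\widehat TRY\to RTY$ is an isomorphism.

Let $L$ be the left adjoint of $R$, from $\cD$-diagrams to $\cE$-algebras.
Composing adjunctions gives $L\widehat TZ\cong T(Z(\ulp1))$. Hence the unit
$\widehat TZ\to RL\widehat TZ$ is identified with $\widehat T$ applied to the
Segal map $Z\to R(Z(\ulp1))$. If $Z$ is special, this unit is therefore a weak
equivalence, and $\widehat TZ$ is again special.

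For a special $\cD$-diagram $X$, let $X_\bullet=\widehat T^{\bullet+1}X$ be its
bar resolution, and put $\Phi X=\diag LX_\bullet$. The augmentation and the
unit give natural weak equivalences
\[
X\longleftarrow\diag X_\bullet\longrightarrow R\Phi X.
\]
If $X=RY$, the augmentation and the counit give a map $\Phi RY\to Y$ whose
image under $R$ completes this to a commutative triangle. That map is thus a
weak equivalence, and $\Phi$ is a homotopy inverse to $R$.
\end{proof}

The comparison in the next proof goes back to May \cite{May78}. We obtain it
from a comma category, similar to those used for lax maps in
\cite{Man10,GJO17}.

\begin{prop}\label{prop:perm}
The functor $NK\cn(\Perm,\cW)\to(\Gasp,\cW)$ is a homotopy equivalence.
\end{prop}
\begin{proof}
For a permutative category $\cA$, let $V(\ulp n)$ be the comma category of the
Segal map $p\cn K\cA(\ulp n)\to\cA^n$. Its objects are triples
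$(x,y,(g_i\cn x_{\{i\}}\to y_i)_i)$. Let a map $\phi$ in $\cF$, with orders
$\sigma_j$ on its fibers, act by
\[
(x,y,g)\longmapsto\Big(\phi_*x,\ \big(\textstyle\bigoplus_{\sigma_j}y_i\big)_j,
\ \big((\bigoplus_{\sigma_j}g_i)\circ c_{\sigma_j}\big)_j\Big),
\]
where $c_{\sigma_j}$ splits $x_{\phi^{-1}(j)}$ into singletons in the order
$\sigma_j$. On morphisms, use $\phi_*$ in the first coordinate and $\theta$ in
the second. By Lemma~\ref{lem:split}(1), this is well defined on changes of
order and respects composition. So $NV$ is a $\cD$-diagram, and the projections
are natural maps of $\cD$-diagrams
\[
\pi^*NK\cA\longleftarrow NV\longrightarrow RN\cA.
\]
At each level the first projection has the left adjoint $x\mapsto(x,px,\id)$,
whose composite with the second projection is $p$. By
Proposition~\ref{prop:special}, both projections are weak equivalences. Thus
$\pi^*NK$ is homotopic to $RN$. The functors $\pi^*$, $R$, and $N$ are homotopy
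equivalences by Proposition~\ref{prop:MT} and the proof of
Theorem~\ref{thm:nerve}, so $NK$ is one too.
\end{proof}

\subsection{The stable equivalences}

\begin{thm}\label{thm:general}
Let $\cM$ be $\Perm$, $\PIICat$, or $\PGM$. Let
$H\cn(\cM,\cW)\to(\GaIICat,\cW)$ be a relative functor with special values
whose restriction to $\Perm$ is homotopic to $K$. Then $H$ is homotopic to
$KPN$, so the class $\cS$ of maps which $H$ sends to stable equivalences does
not depend on $H$. Moreover,
\[
H\cn(\cM,\cS)\to(\GaIICat,\cS)
\]
is a homotopy equivalence.
\end{thm}
\begin{proof}
We have seen that the identity of $(\cM,\cW)$ is homotopic to $PN$, which
takes values in $\Perm$. This proves the first assertion. It also follows from
the proof of Theorem~\ref{thm:nerve} that the inclusion
$(\Perm,\cW)\to(\cM,\cW)$ is a homotopy equivalence. By
Proposition~\ref{prop:perm}, so is $NH\cn(\cM,\cW)\to(\Gasp,\cW)$. Let $H'$ be
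a homotopy inverse.

Since $NHH'$ is joined to the identity by weak equivalences, it preserves
stable equivalences. As $N$ reflects them, $H'$ preserves them too. The same
zigzags therefore show that $NH\cn(\cM,\cS)\to(\Gasp,\cS)$ is a homotopy
equivalence. Proposition~\ref{prop:gamma} and 2-out-of-3 complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:special}, Theorem~\ref{thm:general} applies to $K$, to
$\Ko$, and to the restriction of $\Ko$ to $\PIICat$. All three are therefore
homotopy equivalences, and $K$ and $\Ko$ define the same stable equivalences in
$\PIICat$. So the inclusion $(\PIICat,\cS)\to(\PGM,\cS)$ is a relative functor,
and it is a homotopy equivalence by 2-out-of-3.
\end{proof}

\end{document}
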